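\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title[An Elementary Proof for the Counterexample on $\Sp(2)$]
{An Elementary Proof that the Homogeneity Conjecture Fails on $\Sp(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xu and Deng that $\Sp(2)$, with a
suitable left invariant metric, has a non-homogeneous quotient by a cyclic group
of Clifford--Wolf translations of any odd order $2n+1\geq3$. The displacement is
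read off from great circles on $S^7$, and homogeneity is excluded by computing
the rank of a $2$-form at two points. No perturbation argument and no description
of the isometry group is needed. One explicit metric works for all orders
$N\geq3$ at once.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of a recent theorem on
homogeneous Riemannian coverings. A {\it Clifford--Wolf translation}, or
{\it CW-translation}, of a Riemannian manifold $M$ is an isometry $\rho$ whose
displacement $d(x,\rho(x))$ does not depend on $x\in M$. J.A. Wolf \cite{Wo1960}
observed that the deck transformations over a homogeneous Riemannian manifold have
this property, and he proposed the following converse.
\smallskip

\noindent{\bf Homogeneity Conjecture}\quad {\it If $M$ is a connected, simply
connected, homogeneous Riemannian manifold and $M\to\Gamma\backslash M$ is a
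Riemannian covering whose deck group $\Gamma$ consists of CW-translations, then
$\Gamma\backslash M$ is homogeneous.}
\smallskip

Wolf confirmed this for space forms \cite{Wo1960,Wo1961} and symmetric spaces
\cite{Wo1962}; further positive cases are surveyed in \cite{Wo2023}. M. Xu and
S. Deng \cite{XD2025} disproved it by establishing the next result.

\begin{theorem}[Xu--Deng]\label{main-thm}
For every positive integer $n$, there are a left invariant Riemannian metric on
$\Sp(2)$ and a cyclic subgroup $\Gamma\subset\Sp(2)$ of order $2n+1$ such that
$\Gamma$ acts on the left by CW-translations, while the Riemannian quotient
$\Gamma\backslash\Sp(2)$ is not homogeneous.
\end{theorem}

Their proof has three parts. A Killing field of constant length is obtained from
$\mathrm{Spin}(7)/\mathrm{G}_2$, using \cite{XW2016}. A perturbation argument
shows that the relevant arcs of its integral curves stay shortest for metrics
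close to the bi-invariant one. Finally, the theorem of Ochiai and Takahashi
\cite{OT1976} on isometry groups of left invariant metrics reduces
non-homogeneity to a dimension count. A.K. Nguyen \cite{Ng2026} replaced the first
part by a matrix identity, and extended the result to $\Sp(m)$ and
$\mathrm{SU}(2m)$, $m\geq2$, and to all orders $N\geq3$. That proof keeps the
other two parts, so the permitted size of the perturbation depends on $N$.
Counterexamples of another kind, normal homogeneous and with deck groups of order
two or four, are given in \cite{YZ2026,YZZ2026}.

We use the Killing field and the cyclic groups of \cite{XD2025}, with arbitrary
order $N\geq 3$ and with the metrics $\langle\cdot,\cdot\rangle_s$ as in
\cite{Ng2026}. Our contribution is to replace the two remaining parts by direct
arguments. First, the two columns of a matrix embed
$(\Sp(2),\langle\cdot,\cdot\rangle_s)$ isometrically in a product of two round
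spheres, of radii $1$ and $\sqrt s$. The arcs in question are shortest even in
that product, so they are shortest in $\Sp(2)$ for every $s>0$. Second, these arcs
determine the Killing field up to sign, so homogeneity of the quotient would force
the differential of the dual $1$-form to have constant rank. For $s\neq1$ this
rank is $8$ at one point and $6$ at another. As a by-product, the requirement in
\cite{XD2025,Ng2026} that the metric on $\Sp(2)$ be close to the bi-invariant one
disappears (see Theorem \ref{thm-final}).

Section 2 defines the metrics. Section 3 computes the displacement. Section 4
proves non-homogeneity and deduces Theorem \ref{main-thm}.

\section{Preliminaries}

\subsection{Conventions for quaternionic matrices}
Let $\HH=\RR+\RR\qi+\RR\qj+\RR\qk$ be the quaternions, and write $X^*$ for the
conjugate transpose of a matrix $X$. We give $\HH^2=\RR^8$ the Euclidean inner
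product $(x,y)=\mathrm{Re}(x^*y)$, with unit sphere $S^7$. The columns of
$X\in\HH^{2\times2}$ are denoted by $X_1,X_2$, and the identity matrix by $I$. Put
$$G=\Sp(2)=\{g\in\HH^{2\times2}\mid g^*g=I\},\qquad
\mathfrak g=\{X\in\HH^{2\times2}\mid X^*=-X\}.$$
The tangent space of $G$ at $g$ is $g\mathfrak g$. Being an $S^3$-bundle over
$S^7$, the group $G$ is compact, connected and simply connected.

\subsection{Left invariant and bi-invariant metrics}\label{sec-metric}
For $s>0$, define an inner product on the real vector space $\HH^{2\times2}$ by
\begin{equation}\label{eq-metric}
\langle X,Y\rangle_s=(X_1,Y_1)+s\,(X_2,Y_2),
\end{equation}
and use the same symbol for the Riemannian metric induced on the submanifold $G$.
Left multiplication by an element of $G$ acts orthogonally on each column, so this
metric is left invariant.

The map $X\mapsto X^*$ is an orthogonal involution for
$\langle\cdot,\cdot\rangle_1$. Hence the $\langle\cdot,\cdot\rangle_1$-orthogonal
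complement of $\mathfrak g$ is the space of Hermitian matrices. Since
$Xg=(g^*X^*)^*$, it also follows that the metric $\langle\cdot,\cdot\rangle_1$ is
bi-invariant.

\section{CW-translations and a Killing vector field}

The left translations $g\mapsto e^{\qi\theta}g$ by the scalar matrices
$e^{\qi\theta}I\in G$ form the flow of the Killing vector field
$$V(g)=\qi g.$$
It is classical that multiplication by $e^{\qi\theta}$ is a CW-translation of a
round sphere, and hence of a product of such spheres (cf.\ \cite{Wo1961,Wo1962}).
The same reasoning applies to $G$, because $G$ contains the shortest arcs.

\begin{lemma}\label{lem-distance}
Let $s>0$, $g\in G$ and $|\theta|\leq\pi$. In $(G,\langle\cdot,\cdot\rangle_s)$ we
have
$$d(g,e^{\qi\theta}g)=|\theta|\sqrt{1+s}.$$
In particular, $g\mapsto e^{\qi\theta}g$ is a CW-translation. If $|\theta|<\pi$,
then $t\mapsto e^{\qi t\theta}g$ is the only shortest geodesic $[0,1]\to G$ from
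$g$ to $e^{\qi\theta}g$.
\end{lemma}

\begin{proof}
For $x\in S^7$ the vectors $x$ and $\qi x$ are orthonormal in $\RR^8$. So
$$e^{\qi t\theta}x=\cos(t\theta)\,x+\sin(t\theta)\,\qi x,\qquad 0\leq t\leq1,$$
is an arc of a great circle, of length $|\theta|$. It is a shortest path in $S^7$
between its endpoints, and the only one if $|\theta|<\pi$.

Let $c:[0,1]\to G$ be a curve of constant speed from $g$ to $e^{\qi\theta}g$. Its
columns $c_1,c_2$ are curves in $S^7$, and $c_k$ joins $g_k$ to
$e^{\qi\theta}g_k$. Writing $\ell$ for length and using the Cauchy--Schwarz
inequality, we get
$$\ell(c)^2=\int_0^1|\dot c_1|^2\,dt+s\int_0^1|\dot c_2|^2\,dt
\ \geq\ \ell(c_1)^2+s\,\ell(c_2)^2\ \geq\ (1+s)\,\theta^2.$$
Equality holds throughout exactly when $c_1$ and $c_2$ are both shortest paths of
constant speed in $S^7$. This is the case for the curve $c(t)=e^{\qi t\theta}g$,
which lies in $G$, and for no other curve if $|\theta|<\pi$.
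\end{proof}

\section{Counterexamples to the Homogeneity Conjecture}

Let $\eta=\langle V,\cdot\rangle_s$ be the $1$-form on $G$ dual to $V$. By the
{\it kernel} of $d\eta$ at $g$ we mean the space of all $w\in T_gG$ with
$d\eta(w,T_gG)=0$. We shall compare the point $I$ with the point
$$p=\frac1{\sqrt2}\begin{pmatrix}1&\qi\\ \qj&\qk\end{pmatrix},
\qquad\text{which satisfies}\qquad p^*p=I,\qquad
\qi p=p\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

\begin{lemma}\label{lem-rank}
If $s\neq1$, the kernel of $d\eta$ has dimension $2$ at $I$ and dimension $4$
at $p$.
\end{lemma}

\begin{proof}
The form $\eta$ is the restriction to $G$ of the $1$-form on $\HH^{2\times2}$
whose value at a point $Z$ is $\langle\qi Z,\cdot\rangle_s$. The differential of
the latter is the constant $2$-form
$$(X,Y)\mapsto\langle\qi X,Y\rangle_s-\langle\qi Y,X\rangle_s
=2\langle\qi X,Y\rangle_s.$$
Given $g\in G$, put $u=g^{-1}\qi g$ and $A=\mathrm{diag}(1,s)$. For
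$X,Y\in\mathfrak g$ we obtain
$$d\eta(gX,gY)=2\langle\qi gX,gY\rangle_s=2\langle uX,Y\rangle_s
=2\langle uXA,Y\rangle_1.$$
Therefore $gX$ is in the kernel if and only if $uXA$ is Hermitian. Write
$$X=\begin{pmatrix}a&z\\-\bar z&b\end{pmatrix},\qquad
a,b\in\mathrm{Im}\,\HH,\quad z\in\HH.$$
Then
$$uXA=\begin{pmatrix}\qi a&s\,\qi z\\-\qi\bar z&s\,\qi b\end{pmatrix}
\ \text{ for } g=I,\qquad
uXA=\begin{pmatrix}\bar z&-sb\\a&sz\end{pmatrix}\ \text{ for } g=p.$$
In the first matrix the off-diagonal entries have absolute values $s|z|$ and
$|z|$. As $s\neq1$, it is Hermitian exactly when $z=0$ and $a,b\in\RR\qi$, which
gives dimension $2$. The second matrix is Hermitian exactly when $z\in\RR$ and
$a=sb$, which gives dimension $1+3=4$.
\end{proof}

For an integer $N\geq3$, let $\Gamma_N\subset G$ be the cyclic group of order $N$
generated by $e^{2\pi\qi/N}I$. It acts freely and isometrically on $G$ by left
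translations, so $G\to\Gamma_N\backslash G$ is a Riemannian covering for each
$s>0$. The next proof combines Lemma \ref{lem-rank} with a familiar device:
recovering a Killing field from the shortest geodesics along which a
CW-translation moves points (cf.\ \cite[Section 4]{BN2009}).

\begin{lemma}\label{lem-inhom}
If $s\neq1$ and $N\geq3$, then
$(\Gamma_N\backslash G,\langle\cdot,\cdot\rangle_s)$ is not homogeneous.
\end{lemma}

\begin{proof}
Suppose that an isometry of $\Gamma_N\backslash G$ sends $\Gamma_NI$ to
$\Gamma_Np$. As $G$ is simply connected, it lifts to an isometry $f$ of $G$ with
$f(I)=p$ and $f(\Gamma_Ng)=\Gamma_Nf(g)$ for all $g\in G$.

Put $\theta=2\pi/N<\pi$. By Lemma \ref{lem-distance}, the points of
$\Gamma_Ng\setminus\{g\}$ nearest to $g$ are $e^{\pm\qi\theta}g$, and the shortest
geodesics $[0,1]\to G$ from $g$ to these points have initial velocities exactly
$\pm\theta V(g)$. The isometry $f$ carries these two geodesics to the
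corresponding two at $f(g)$. Hence $f_*(V(g))=\pm V(f(g))$. The sign does not
depend on $g$, because $G$ is connected and $V$ has no zeros. It follows that
$f^*\eta=\pm\eta$, and so $f^*d\eta=\pm d\eta$. Thus $f_*$ maps the kernel of
$d\eta$ at $I$ isomorphically onto its kernel at $p$, contrary to
Lemma \ref{lem-rank}.
\end{proof}

Section \ref{sec-metric}, Lemma \ref{lem-distance} and Lemma \ref{lem-inhom}
give, in turn, the three assertions of the following theorem.

\begin{theorem}\label{thm-final}
Formula \eqref{eq-metric} defines a smooth family $\langle\cdot,\cdot\rangle_s$,
$s>0$, of left invariant Riemannian metrics on $\Sp(2)$ with these properties:
\begin{enumerate}
\item $\langle\cdot,\cdot\rangle_1$ is bi-invariant;
\item for all $s>0$ and $N\geq3$, the group $\Gamma_N\cong\mathbb Z_N$ acts on
$(\Sp(2),\langle\cdot,\cdot\rangle_s)$ by CW-translations;
\item for all $s\neq1$ and $N\geq3$, the quotient
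$(\Gamma_N\backslash\Sp(2),\langle\cdot,\cdot\rangle_s)$ is not homogeneous.
\end{enumerate}
\end{theorem}

Taking $s=2$ and $N=2n+1$ proves Theorem \ref{main-thm}.

\begin{thebibliography}{99}

\bibitem{BN2009} V.N. Berestovskii and Yu.G. Nikonorov, {\it Clifford--Wolf
homogeneous Riemannian manifolds}, J. Differential Geom. {\bf 82} (2009),
467--500.

\bibitem{Ng2026} A.K. Nguyen, {\it Infinite families of counterexamples to the
Homogeneity Conjecture on $\mathrm{Sp}(n)$ and $\mathrm{SU}(2k)$}, preprint
(2026), arXiv:2612.33751.

\bibitem{OT1976} T. Ochiai and T. Takahashi, {\it The group of isometries of a
left invariant Riemannian metric on a Lie group}, Math. Ann. {\bf 223} (1976),
91--96.

\bibitem{Wo1960} J.A. Wolf, {\it Sur la classification des vari\'et\'es
riemanniennes homog\`enes \`a courbure constante}, C. R. Acad. Sci. Paris
{\bf 250} (1960), 3443--3445.

\bibitem{Wo1961} J.A. Wolf, {\it Vincent's conjecture on Clifford translations of
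the sphere}, Comment. Math. Helv. {\bf 36} (1961/62), 33--41.

\bibitem{Wo1962} J.A. Wolf, {\it Locally symmetric homogeneous spaces}, Comment.
Math. Helv. {\bf 37} (1962/63), 65--101.

\bibitem{Wo2023} J.A. Wolf, {\it On the Homogeneity Conjecture}, arXiv:2303.16365
(2023).

\bibitem{XD2025} M. Xu and S. Deng, {\it A counter example for the Homogeneity
Conjecture}, preprint (2025), arXiv:2506.09471.

\bibitem{XW2016} M. Xu and J.A. Wolf, {\it Killing vector fields of constant
length on Riemannian normal homogeneous spaces}, Transform. Groups {\bf 21}
(2016), 871--902.

\bibitem{YZ2026} Z. Yan and H. Zhang, {\it Normal homogeneous counterexamples to
Wolf's Homogeneity Conjecture}, preprint (2026), arXiv:2611.28771.

\bibitem{YZZ2026} Z. Yan, H. Zhang and S. Zhang, {\it Clifford--Wolf subgroups and
quotients of normal homogeneous spaces, I}, preprint (2026), arXiv:2612.38126.

\end{thebibliography}

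\end{document}
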